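\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\fX}{\mathfrak X}
\newcommand{\GG}{\mathbf G_3}
\newenvironment{stat}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newenvironment{demo}{\par\noindent\textit{Proof.}\ }{\ Q.E.D.\par\medskip}
\newcommand{\pp}[1]{\par\medskip\noindent(#1)\ }

\title{FORMAL FULTON--HANSEN THEOREMS FOR TORIC VARIETIES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{0. Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p\ge0$. Varieties are reduced but may be reducible, connected spaces are non-empty, and $\dim\emptyset=-1$. For a locally closed subset $Z$ of a variety $X$ we write $K(X_{/Z})$ for the ring of formal rational functions along $Z$, computed in any open set in which $Z$ is closed. Following \cite{HM}, $Z$ is $\GG$ in $X$ if this ring equals the ring $K(X)$ of rational functions. A variety is $d$-connected if all its components have dimension $>d$ and it stays connected after the removal of any closed set of dimension $<d$.

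Let $P$ be an arbitrary normal projective toric variety of dimension $n\ge1$, with torus $T$, character lattice $M$, dual lattice $N$ and polytope $Q$. The orbit closures $V(\sigma)$, where $\sigma$ runs through the fan, correspond to the faces of $Q$, and we call them the \emph{faces} of $P$. For an integer $w\ge-1$ put
$$\beta_w(P)=\max\{\dim F+\dim F' : F,F'\text{ non-empty faces},\ \dim(F\cap F')\le w\}.$$
Given a finite morphism $f=(f_1,f_2):X\to P\times P$ and $t\in T$, let $Y_t\subset X$ be the locus where $f_2=tf_1$. For $t=1$ this is $Y=f^{-1}(\Delta)$, where $\Delta$ is the diagonal. Let $\Sigma(f,w)$ be the set of cones $\sigma$ such that
$$\dim\big(Y_t\cap f_1^{-1}V(\sigma)\big)>w\quad\text{for all }t\in T.$$
Their lattice points generate a subgroup $N(f,w)$ of $N$. When its index is finite, $\iota(f,w)$ denotes the part of the index prime to $p$ (the whole index if $p=0$).

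Our main result reads as follows.

\begin{stat}{Theorem (0.1)}
Let $f:X\to P\times P$ be a finite morphism, with $X$ irreducible and $\dim X\ge\beta_w(P)+2$. Let $W$ be a closed subset of $Y=f^{-1}(\Delta)$ of dimension $\le w$.

{\rm(a)} $Y\setminus W$ meets every hypersurface of $X$.

{\rm(b)} $N(f,w)$ has finite index in $N$, and $K(X_{/Y\setminus W})$ is a product of abelian Galois extensions of $K(X)$ of total degree at most $\iota(f,w)$. So $Y\setminus W$ has at most $\iota(f,w)$ connected components, and it is connected and $\GG$ if $\iota(f,w)=1$.

{\rm(c)} Both bounds are optimal. For every $P$ and every $w<n$, {\rm(a)} fails for some $X$ of dimension $\beta_w(P)+1$ and some $W$. For every $f$ as above, after replacing $f_1$ by a general translate, the degree in {\rm(b)} equals $\iota(f,w)$ for a suitable $W$.
\end{stat}

For large classes of toric varieties the index is always $1$.

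\begin{stat}{Theorem (0.2)}
Assume one of the following.

{\rm(i)} $P$ is simplicial and its class group has no torsion prime to $p$ (no torsion if $p=0$). This holds if $P$ is smooth, or is a product of weighted projective spaces.

{\rm(ii)} Any $n$ linearly independent primitive generators of rays of the fan form a basis of $N$.

Let $f:X\to P\times P$ be finite, with $X$ $d$-connected and $d>\beta_w(P)$. Then $Y$ is $(w+1)$-connected, and $Y\setminus W$ is $\GG$ in $X$ for all closed $W\subset Y$ of dimension $\le w$.

In case {\rm(i)}, let $c$ be the least number of invariant prime divisors with empty intersection. If $d>2n-c$, then $Y$ is $(d-n)$-connected and $Y\setminus W$ is $\GG$ whenever $\dim W<d-n$.
\end{stat}

For a weighted projective space $c=n+1$, and the last assertion is exactly B\u adescu's theorem \cite[(0.1)]{B1}, which strengthens the connectedness theorem of Fulton and Hansen \cite{FH}. Products of projective spaces were treated in \cite{D,B2}, and products of two weighted projective spaces in \cite{BR,B3}. Theorem (0.2) extends the codimension bound of \cite[Corollary 1]{B3} to all $P$ as in (i). Those papers also contain criteria involving the projections to the factors, which we do not address. For homogeneous spaces see \cite{F2,BS,CP}. Koll\'ar and Landesman \cite{KL} allow any variety with a dense orbit, and prove connectedness statements for general translates of subvarieties that meet properly at a fixed point. Zintl \cite{Z} studies the cohomology of certain submanifolds of smooth toric varieties. Theorem (0.1) needs no general position, and $f(X)$ may lie in the singular locus.

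The applications given in \cite{B1} extend accordingly.

\begin{stat}{Theorem (0.3)}
Let $P$ be as in theorem {\rm(0.2)} and let $Z\subset P$ be closed and irreducible, with $2\dim Z\ge\beta_{-1}(P)+2$. Then the diagonal $\Delta_Z$ is $\GG$ in $Z\times Z$. If $Z$ satisfies Serre's condition $\mathbf S_2$, then every formal section along $\Delta_Z$ of a vector bundle on $Z\times Z$ extends uniquely to a global section, and all stratified vector bundles on $Z$ are trivial.
\end{stat}

The proof in \cite{B1} reduces the problem to linear sections by a join construction and then applies a theorem of Faltings \cite{F1}. We proceed differently. After adjoining all roots of the monomials, the homological dimension of the diagonal is controlled by pairs of faces (proposition (2.1)). Together with big Cohen--Macaulay algebras, this gives connectedness. We then prove that formal rational functions are algebraic, using chains of subvarieties and degenerations under the torus.

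\section*{1. Preliminary material}

We use freely that adic completions of normal (resp. reduced) algebras essentially of finite type over a field are normal (resp. reduced).

\begin{stat}{Theorem (1.1)}
{\rm(Hironaka--Matsumura \cite{HM})} Let $X$ be irreducible and $Z\subset X$ locally closed.

{\rm(i)} If $X$ is normal, $K(X_{/Z})$ is a product of fields, one for each connected component of $Z$.

{\rm(ii)} If $g:X'\to X$ is proper and surjective and $X'$ is irreducible, then $K(X'_{/g^{-1}Z})$ is the total ring of fractions of $K(X_{/Z})\otimes_{K(X)}K(X')$.
\end{stat}

In particular normalization does not change $K(X_{/Z})$. For $X$ normal and $Z$ connected, restriction to a non-empty subset and pull-back are injective. Taking $Z$ to be a point, we see that a proper surjective morphism of normal irreducible varieties is injective on completed local rings.

\begin{stat}{Theorem (1.2)}
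{\rm(Grothendieck; see \cite[(1.3)]{B1})} If $X$ is $d$-connected and finite over a projective space, the inverse image of any intersection of at most $d$ hyperplanes is connected.
\end{stat}

\begin{stat}{Theorem (1.3)}
{\rm(Hochster--Huneke \cite{HH})} A noetherian local ring containing a field has an algebra $\cB$ on which every system of parameters $\mathbf x$ is a regular sequence, with $\mathbf x\cB\ne\cB$.
\end{stat}

For irreducible $X$, let $X^+$ be the normalization of $X$ in an algebraic closure $\bar K$ of $K(X)$. The next lemma is a variant of a result of B\u adescu and Schneider \cite{BS}.

\begin{stat}{Lemma (1.4)}
The elements of $K(X_{/Z})$ algebraic over $K(X)$ form a product $\mathcal A$ of separable extensions. The set $\Hom_{K(X)\text{-alg}}(\mathcal A,\bar K)$ is $\Aut(\bar K/K(X))$-equivariantly in bijection with the set of connected components of $Z\times_XX^+$.
\end{stat}

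\begin{demo}
Let $X'$ be a normal irreducible finite cover of $X$. The ring $K(X_{/Z})\otimes K(X')$ is artinian. By (1.1) it is therefore a product of fields, indexed by the connected components of $Z\times_XX'$. In the limit, $K(X_{/Z})\otimes\bar K$ is reduced, and the connected components of its spectrum are those of $Z\times_XX^+$. For any field extension, these components correspond to the embeddings into $\bar K$ of its maximal separable algebraic subextension.
\end{demo}

\pp{1.5} From now on $\emptyset$ counts as a face. Let $G\subset F\subset H$ be faces of a projective toric variety. Then $H$ has a face $G'$ with
\begin{equation}
G'\cap F=G,\qquad \dim H-\dim G'=\dim F-\dim G.\tag{1.5.1}
\end{equation}
Indeed, by induction we may assume that $G$ is a facet of $F$. Then we take a facet of $H$ containing $G$ but not $F$.

For a non-empty face $H=P_1\times P_2$ of $P\times P$, let $b_w(H)$ be the largest dimension of a face $G\subset H$ with $\dim(G\cap\Delta)\le w$. It increases with $H$ and with $w$, and $b_w(P\times P)=\beta_w(P)$. We have $b_{-1}(H)\ge\dim P_i-1$, as one sees by multiplying a fixed point of one factor with a facet of the other factor that avoids it. Together with (1.5.1) this gives
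\begin{equation}
\dim F_1+\dim F_2-\dim(F_1\cap F_2)+j\le b_w(H)\tag{1.5.2}
\end{equation}
for all faces $F_i\subset P_i$ and all $j$ with $-1\le j\le\min\{w,\dim(F_1\cap F_2)\}$. In particular $b_{w+1}(H)\le b_w(H)+1$.

\pp{1.6} Let $F=V(\tau)$, let $T_\tau$ be the subtorus fixing $F$ pointwise, and let $\lambda\in N$ lie in the relative interior of $\tau$. Let $P^\circ$ be the complement of the faces disjoint from $F$; it is the union of the affine charts of the cones containing $\tau$. The action $(u,y)\mapsto\lambda(u)y$ extends to a morphism $\mathbb A^1\times P^\circ\to P^\circ$. At $u=0$ it is an equivariant retraction $\pi:P^\circ\to F$. If a face $G$ meets $F$, then $\pi$ maps the open orbit of $G$ onto that of $G\cap F$.

\pp{1.7} Let $\tilde P$ be the inverse limit of copies of $P$ under the maps $[\ell]$ that extend $t\mapsto t^\ell$. Its charts are the schemes $\Spec k[\sigma^\vee\cap M_\Q]$. The group
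$$\Gamma=\Hom(M_\Q/M,k^*)\cong N\otimes\textstyle\prod_{q\ne p}\Z_q\qquad(q\text{ prime})$$
acts transitively on the geometric fibres of $\tilde P\to P$. Over the open orbit of $V(\sigma)$ the stabilizer is the subgroup $\Gamma_\sigma$ corresponding to the sublattice generated by $\sigma\cap N$.

If $X$ is irreducible, $f:X\to P\times P$ has a \emph{lift} $\tilde f=(\tilde f_1,\tilde f_2):X^+\to\tilde P\times\tilde P$. To obtain it, lift the generic point and use the normality of $X^+$. Any two lifts differ by an element of $\Gamma\times\Gamma$. We write $Y(\tilde f)\subset X^+$ for the closed set where $\tilde f_1=\tilde f_2$. The inverse image of $Y$ in $X^+$ is the union of the sets $Y(g\tilde f_1,\tilde f_2)$, $g\in\Gamma$.

\section*{2. Proof of theorem (0.1)}

We begin with the algebraic input. Let $C_1,C_2$ be faces of a pointed rational polyhedral cone and put $C_0=C_1\cap C_2$. Let $R$ and $B$ be the monoid algebras over $k$ of the \emph{rational} points of $C_1\times C_2$ and of $C_0$. We regard $B$ as a quotient $R/I$: the monomial with exponent $(a_1,a_2)$ goes to the monomial with exponent $a_1+a_2$ if $a_1,a_2\in C_0$, and to $0$ otherwise.

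\begin{stat}{Proposition (2.1)}
Let $G$ be a face of $C_0$. Let $\mathcal N$ be an $R$-module on which the monomials with exponent in $G\times G$ act bijectively and all others act locally nilpotently. Then $\Tor_i^R(B,\mathcal N)=0$ for $i>\mu$, where
$$\mu=\max\{\dim F_1+\dim F_2-\dim(F_1\cap F_2): F_i\text{ a face of }C_i\text{ containing }G\}.$$
\end{stat}

The proof is combinatorial and is given in the appendix. The next lemma adapts Hartshorne's depth argument \cite{H1}. The use of big Cohen--Macaulay algebras to prove connectedness goes back to \cite{HH}.

\begin{stat}{Lemma (2.2)}
Let $A$ be an $R$-algebra which is a directed union of finitely generated normal domains over $k$, with finite transition maps. Let $\eta\supset IA$ be a prime of height $\delta$, and put $\cO=A_\eta$. Let $G$ be the face of $C_0$ formed by the exponents of the monomials of $B$ that do not vanish at $\eta$, and let $\mu$ be as in {\rm(2.1)}. Then the punctured spectrum of $\cO/I\cO$ is non-empty if $\delta>\mu$, and connected if $\delta>\mu+1$.
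\end{stat}

\begin{demo}
Write $\cO$ as the union of the corresponding noetherian local rings $\cO_j$. We may assume that they have a common system of parameters $\mathbf x$. Choose an algebra as in (1.3) for each of the complete domains $\hat\cO_j$. Form their ultraproduct along an ultrafilter containing all tails of the index set, and localize it at a maximal ideal containing $\mathbf x$. The result is a local ring $\cB$, compatibly an algebra over all $\hat\cO_j$, on which $\mathbf x$ is a regular sequence. So the \v Cech local cohomology $H^i_{\mathbf x}(\cB)$ is non-zero exactly for $i=\delta$.

The map $\Spec\cB\to\Spec\cO$ is surjective, by the following argument from \cite{Ho}. The Matlis dual of $H^\delta_{\mathbf x}(\cB)$ over $\hat\cO_j$ is $\Hom(\cB,\omega)$, where the canonical module $\omega$ is finite and torsion-free. Hence there is an $\hat\cO_j$-linear map $\theta:\cB\to\hat\cO_j$ with $\theta(1)\neq0$. If $\mathfrak q$ is a prime of $\hat\cO_j$ and $a\in\hat\cO_j$ maps into $\mathfrak q\cB$, then $\theta(1)a^r\in\mathfrak q^r$ for all $r$. Krull's intersection theorem gives $a\in\mathfrak q$. It follows that every prime $\mathfrak p$ of $\cO_j$, and hence every prime $\mathfrak p$ of $\cO$, is the contraction of $\mathfrak p\cB$. This proves surjectivity.

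Put $\mathcal K=B\otimes^{\mathbf L}_R\cB$ and $\mathcal U=\Spec\cB\setminus V(\mathbf x)$. By (2.1),
$$H^i_{\mathbf x}(\mathcal K)=\Tor^R_{\delta-i}\big(B,H^\delta_{\mathbf x}(\cB)\big)=0\quad\text{for }i<\delta-\mu.$$
So the map $\cB/I\cB=H^0(\mathcal K)\to H^0(\mathcal U,\mathcal K)$ is injective if $\delta>\mu$ and bijective if $\delta>\mu+1$. The support of $\mathcal K|_{\mathcal U}$ is $\mathcal U\cap V(I)$, which is therefore non-empty in the first case. In the second case, a disconnection of this set would split $\mathcal K|_{\mathcal U}$ into two summands. Since $H^0(\mathcal U,-)$ commutes with localization, each summand would have non-zero $H^0(\mathcal U,-)$. But a cyclic module over the local ring $\cB$ is indecomposable. Thus $\mathcal U\cap V(I)$ is connected. Its image is the punctured spectrum of $\cO/I\cO$.
\end{demo}

For the sake of an induction we work with a face $H$ of $P\times P$ containing $f(X)$. Inverse images of $W$ in covers of $X$ are again denoted by $W$.

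\begin{stat}{Proposition (2.3)}
Let $X$ be irreducible, $f:X\to H=P_1\times P_2$ finite, $\tilde f$ a lift, and $W\subset X$ closed of dimension $\le w$. If $\dim X>b_w(H)$, then $Y(\tilde f)\setminus W$ is non-empty and dense in $Y(\tilde f)$. If $\dim X\ge b_w(H)+2$, it is connected.
\end{stat}

\begin{demo}
We may assume that $H$ is the smallest face containing $f(X)$. Let $Q_i\subset Q$ correspond to $P_i$, let $v_i$ be a vertex of $Q_i$, and let $C_i\subset M_\R\times\R$ be the cone over $Q_i\times\{1\}$. Map $R$ to the group algebra $\bar K[\Q^2]$ by sending the monomial with exponent $((m_1,a_1),(m_2,a_2))$ to
$$\tilde f_1^*(\chi^{m_1-a_1v_1})\,\tilde f_2^*(\chi^{m_2-a_2v_2})\,s_1^{a_1}s_2^{a_2}.$$
Let $A$ be the integral closure of the image of $R$ in $\bar K[\Q^2]$. It is a union as in (2.2), of dimension $\dim X+2$. The total degree in $s_1,s_2$ grades it by $\Q_{\ge0}$, with $A_0=k$. Hence $\mathbf Y=\Spec A/IA$ is a connected cone with vertex $o$.

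Let $v$ be a common vertex of $Q_1$ and $Q_2$, and $U_v\subset P$ its affine chart. Inverting the two monomials given by $(v,1)$ turns $A$ into the group algebra of $\Q^2$ over the coordinate ring of the inverse image of $U_v\times U_v$ in $X^+$. These open sets cover $\mathbf Y\setminus o$. So $\mathbf Y\setminus o$ is a locally trivial fibration over $Y(\tilde f)$ with fibre $\Spec k[\Q]$. Let $\mathbf W\subset\mathbf Y$ consist of $o$ and the inverse image of $W$.

Let $\eta\in\mathbf W$ have closure of dimension $j+1$, so that $-1\le j\le w$. Its height in $A$ is $\delta=\dim X+1-j$. Since $A/IA$ is integral over $B$, the face $G$ in (2.2) has dimension $\ge j+1$. A cone has dimension one more than the corresponding face of $P$, so (1.5.2) gives $\mu\le b_w(H)+1-j$. Therefore
$$\delta-\mu\ge\dim X-b_w(H).$$
If $\dim X>b_w(H)$, then (2.2) shows that $\mathbf W$ contains no generic point of $\mathbf Y$. This proves the first assertion.

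Now let $\dim X\ge b_w(H)+2$, and suppose that $\mathbf Y\setminus\mathbf W$ is the disjoint union of two non-empty open sets. They are quasi-compact, so their closures consist of specializations of their points. These closures cover $\mathbf Y$, hence they meet. A generic point $\eta$ of their intersection lies in $\mathbf W$, and the punctured spectrum of $\mathbf Y$ at $\eta$ is disconnected. This contradicts (2.2).
\end{demo}

\pp{2.4} From now on $X$ is normal and irreducible, $f:X\to H$ is finite, and
$$x:=\dim X\ge b_w(H)+2.$$
Call the image in $X$ of a set $Y(\tilde f)$ a \emph{sheet} of $Y$. The sheets are closed and cover $Y$. Each sheet $S$ has the following properties.

\smallskip
(i) \emph{$S$ is $(w+1)$-connected.} Apply (2.3) to $w$, and its density assertion to $w+1$, recalling that $b_{w+1}\le b_w+1$.

(ii) \emph{$S$ meets every irreducible hypersurface $D\subset X$ in dimension $>w$.} Indeed, an integral closed subscheme of $X^+$ dominating $D$ is a copy of $D^+$. Apply (2.3) to the restriction of $\tilde f$ to it.

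(iii) \emph{$S$ is the image of $(f^{(\ell)})^{-1}(\Delta)$ for some $\ell$.} Here $f^{(\ell)}:X_\ell\to P\times P$ is the $\ell$-th stage of $\tilde f$, defined on a normal finite cover $X_\ell$ of $X$. Since the fibres of $X^+\to X$ are compact, $S$ is the intersection of these images. They form a filtered family of closed sets, so one of them equals $S$.

(iv) \emph{$S$ meets $f_1^{-1}V(\sigma)$ in dimension $>w$ for all $\sigma\in\Sigma(f,w)$.} Let $T'\subset T$ be the closed set of those $t$ for which the inequality in the definition of $\Sigma(f^{(\ell)},w)$ holds for $\sigma$. The inverse image of $Y_{t^\ell}$ in $X_\ell$ is the union of the loci $f^{(\ell)}_2=\zeta tf^{(\ell)}_1$, where $\zeta\in T$ and $\zeta^\ell=1$. So finitely many translates of $T'$ cover $T$. Hence $T'=T$, and we conclude by (iii).

\smallskip
Replacing $f_1$ by $tf_1$, we obtain the same statements for the sheets of $Y_t$. They also hold over algebraically closed extensions of $k$. Neither operation changes $\Sigma(f,w)$. Property (ii) proves part (a) of theorem (0.1).

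\pp{2.5} \emph{The subgroup $N(f,w)$ has finite index.} By semicontinuity, for general $t$ the set
$$W_t=\bigcup_{\sigma\notin\Sigma(f,w)}Y_t\cap f_1^{-1}V(\sigma)$$
has dimension $\le w$. Suppose that $0\ne m\in M$ vanishes on $N(f,w)$. Then $h=f_2^*\chi^m/f_1^*\chi^m$ is regular near the non-empty set $Y_t\setminus W_t$, and equals $\chi^m(t)$ on it. Since $t$ can vary, $h$ is a non-constant rational function on $X$. Its polar divisor misses $Y_t\setminus W_t$, contrary to (2.4)(ii).

\pp{2.6} We now describe the algebra $\mathcal A$ of elements of $K(X_{/Y\setminus W})$ algebraic over $K(X)$. Fix a lift and put $Y^g=Y(g\tilde f_1,\tilde f_2)\setminus W$ for $g\in\Gamma$. These sets are connected and cover the inverse image of $Y\setminus W$ in $X^+$. So $\Gamma$ maps onto the set $\Pi$ of connected components of that inverse image.

If $\sigma\in\Sigma(f,w)$, then by (2.4)(iv) $Y^g$ has a point over $V(\sigma)$. This point lies in $Y^{gg'}$ for all $g'\in\Gamma_\sigma$. Hence $\Gamma\to\Pi$ factors through $\Gamma/\Gamma'$, where $\Gamma'$ is generated by these groups $\Gamma_\sigma$. The order of $\Gamma/\Gamma'$ is $\iota(f,w)$. An automorphism of $\bar K/K(X)$ changes $\tilde f$ into another lift, so it permutes the $Y^g$ by a translation of $\Gamma$. The induced permutations of $\Pi$ therefore commute. By (1.4), $\mathcal A$ is a product of abelian extensions of total degree $|\Pi|\le\iota(f,w)$.

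Suppose now that $f_1$ is replaced by $tf_1$ for general $t$, and $W=W_t$. Then $Y^g$ and $Y^{g'}$ can meet only if $g/g'\in\Gamma'$. The union of the $Y^g$ over a coset of $\Gamma'$ is closed in $X^+\setminus W$, since it is defined at a finite stage. Thus $|\Pi|=\iota(f,w)$ in this case.

\pp{2.7} Part (b) and the second half of (c) will now follow from this claim:
\begin{center}
\emph{under the hypotheses of {\rm(2.4)}, $K(X_{/Y\setminus W})$ is algebraic over $K(X)$.}
\end{center}
We prove it for all $P$ by induction on $\dim H$, and may assume that $H$ is the smallest face containing $f(X)$. The case $P_1=P_2$ is treated in (2.9), and the case $P_1\ne P_2$ in (2.10). The first case uses the next lemma, in the spirit of Chow \cite{C} and of Faltings \cite{F2}, where formal functions are transported to nearby subvarieties.

\begin{stat}{Lemma (2.8)}
Let $X$ be normal, irreducible and projective of positive dimension, and let $Z\subset X$ be locally closed. Let $k'\supset k$ be an algebraically closed field with a $k$-valued place. Suppose that a connected closed set $C\subset X_{k'}$ contains a point $y_0\in X(k)$ and dominates $X$, and that all points of $C(k')$ specialize into $Z$. Then $K(X_{/Z_1})$ is algebraic over $K(X)$ for some connected component $Z_1$ of $Z$.
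\end{stat}

\begin{demo}
Let $U_0$ be the closure of the point $[C]$ in the Hilbert scheme of $X$. The specialization of $[C]$ is a point of $U_0$. It represents a subscheme with support $Z_0\subset Z$, and $Z_0$ is connected by Zariski's connectedness principle. It suffices to show that every $\phi\in K(X_{/Z_0})$ is algebraic.

Some component of the universal family over $U_0$ dominates $X$, and by flatness it dominates $U_0$. Let $U$ be its normalization. We obtain a family $\mathcal C\subset X\times U$ with connected geometric generic fibre, and a closed point $o\in U$ whose fibre has support $Z_0$. The family has two sections: the constant section $y_0$, and the graph of a surjective morphism $z:U\to X$. Put $\Lambda=\hat\cO_{U,o}$ and let $\Omega$ be an algebraic closure of its field of fractions.

We transport $\phi$ to the completion of $X_\Omega$ along $\mathcal C_\Omega$. Let $\mathcal J$ be the coherent ideal of denominators of $\phi$, with its two maps $1,\phi:\mathcal J\to\cO$. For each infinitesimal neighbourhood of $\mathcal C_\Lambda$ in $X_\Lambda$, the completion along the closed fibre maps to $X_{/Z_0}$. Pull back $(\mathcal J,1,\phi)$, algebraize it by Grothendieck's existence theorem \cite[5.1.4]{EGA}, and extend scalars to $\Omega$. Letting the order of the neighbourhood grow, we obtain a coherent sheaf $\mathcal J'$ on $(X_\Omega)_{/\mathcal C_\Omega}$ with two maps to the structure sheaf.

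Every point of $\mathcal C_\Lambda$ specializes to a closed point $(y,o)$. Over the flat extension $\hat\cO_{X,y}\hat\otimes\Lambda$ of the local ring at that point, the algebraized data are the reductions of the flat pull-back of $(\mathcal J,1,\phi)$. Hence the first map identifies $\mathcal J'$ with an ideal that locally contains a non-zero divisor. The ratio of the two maps is then a formal rational function $\phi'$ along $\mathcal C_\Omega$. If a section of $\mathcal C_\Lambda$ specializes to $y$, the germ of $\phi'$ at the corresponding $\Omega$-point is the image of the germ of $\phi$ at $y$.

The group $\Aut(\Omega/K(U))$ acts on $K((X_\Omega)_{/\mathcal C_\Omega})$, which is a field by (1.1). It fixes the germ of $\phi'$ at $y_0$, which is defined over $k$, and so it fixes $\phi'$. Write $\phi=a/b$ with $a,b\in\hat\cO_{X,z(o)}$. By (1.1), $z^*b\ne0$ in $\Lambda$. So $\phi'$ is regular at the point $z\in X(K(U))$, with value $z^*a/z^*b$. This value is fixed by $\Aut(\Omega/K(U))$, hence algebraic over $K(U)$. We get a non-trivial relation
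$$\textstyle\sum_i c_i\,(z^*a)^i(z^*b)^{e-i}=0,\qquad c_i\in\cO_{U,o}.$$
Choose an irreducible closed $U'\subset U$ through $o$, generically finite and surjective over $X$, on which not all $c_i$ vanish. One can take the image of a general complete intersection of dimension $\dim X$ in the blow-up of $o$. Restrict the relation to the normalization of $U'$ and use (1.1) again. It shows that $\phi$ becomes algebraic over $K(U')$, hence is algebraic over $K(X)$.
\end{demo}

\pp{2.9} \emph{The case $P_1=P_2$.} Replacing $P$ by $P_1$, we may assume that $f(X)$ meets $T\times T$. It is enough to find \emph{one} connected component of $Y\setminus W$ along which all formal rational functions are algebraic. Indeed, any given component contains $S\setminus W$ for some sheet $S$, and we can apply this weaker result to the morphism $f^{(\ell)}$ of (2.4)(iii). We shall construct a set $C=C'\cup C''$ satisfying the hypotheses of (2.8) with $Z=Y\setminus W$.

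\smallskip\emph{A chain ending at a $k$-point.} Embed $P$ equivariantly in a projective space. Let $L$ be an intersection of $w+1$ hyperplanes that misses $f_1(W)$, and put $X_L=f_1^{-1}(L)$. By (2.4)(i), (2.4)(iv) and (1.2), every connected component of $Y_t\cap X_L$ meets $f_1^{-1}V(\sigma)$, for all $t$ and all $\sigma\in\Sigma(f,w)$.

By (2.5) there are linearly independent $\lambda_1,\dots,\lambda_n\in N$ with $\lambda_j\in\sigma_j\in\Sigma(f,w)$. Let $k_1$ be an algebraic closure of $k(u_1,\dots,u_n)$, with a $k$-valued place sending every $u_j$ to $1$. Put $t_0=1$ and $t_j=t_{j-1}\lambda_j(u_j)$. Then $t=t_n$ is a generic point of $T$. A point of $Y_{t_j}$ lying over $V(\sigma_j)$ belongs to $Y_{t_{j-1}}$. So every connected component of $\bigcup_jY_{t_j}\cap X_L$ contains a connected component of $(Y\cap X_L)_{k_1}$, and hence a $k$-point. All its points specialize into $Y\cap X_L\subset Y\setminus W$.

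\smallskip\emph{A fibre of the ratio map.} Let $D\subset T$ be the closure of the image of $f_2/f_1:X\dashrightarrow T$, and let $r$ be its codimension. There is a cone $\tau$ of dimension $r$ such that $DT_\tau$ is dense in $T$. To see this, take $\tau$ maximal with $\dim DT_\tau=\dim D+\dim\tau$. If the image of $D$ in $T/T_\tau$ were not dense, its closure would be moved by the one-parameter subgroup of some ray of the complete fan of $V(\tau)$, and $\tau$ could be enlarged.

Write $t=st'$ with $s\in D(k_1)$ and $t'\in T_\tau(k_1)$. Then $s$ is generic in $D$. Let $\Phi\subset X_{k_1}$ be the closure of a component of the fibre of $f_2/f_1$ over $s$, and put $F=V(\tau)$. The variety $\Phi$ dominates $X$ and has dimension $e=x-\dim F$. It lies in $Y_s$, so $f_1$ is finite on it and
\begin{equation}
\Phi\cap f_1^{-1}(F)\subset Y_t.\tag{2.9.1}
\end{equation}
By (2.3), applied to $\Phi\times F\to P\times P$, the left side has dimension $>w$. So it contains a point $y_1\in X_L(k_1)$. Let $C'$ be the connected component of $\bigcup_jY_{t_j}\cap X_L$ through $y_1$.

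\smallskip\emph{A linear section of $\Phi$ close to $F$.} Take $\lambda$, $P^\circ$ and $\pi$ for $F$ as in (1.6), and consider the closed set
$$\Xi=(P\setminus P^\circ)\cup\pi^{-1}(f_1(W)\cap F).$$
A face $G$ disjoint from $F$ has dimension $\le\beta_w(P)-\dim F$. If $G$ meets $F$, the part of $\Xi$ in the open orbit of $G$ has dimension at most
$$\dim G-\dim(G\cap F)+\min\{w,\dim(G\cap F)\},$$
which obeys the same bound by (1.5.2). Hence $\dim\Xi\le e-2$. The specialization of $f_1(y_1)$ lies in $F\cap L$, and so outside $\Xi$. We can therefore choose $e-1$ hyperplanes through it whose intersection $L'_0$ misses $\Xi$.

Let $L'$ be the intersection of $e-1$ generic hyperplanes through $f_1(y_1)$, defined over an algebraically closed field $k_2\supset k_1$. Extend the place to $k_2$ so that these hyperplanes specialize to the chosen ones. Let $k'$ be an algebraic closure of $k_2(\epsilon)$. Give it the composite of a $k_2$-valued place with $\epsilon\mapsto0$ and the place of $k_2$. Put
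$$C''=\Phi_{k'}\cap f_1^{-1}(\lambda(\epsilon)L').$$
This set contains $y_1$ and is connected by (1.2). It is cut out by $e-1$ generic hyperplanes through $f_1(y_1)$, so it dominates $\Phi$, and hence $X$.

Let $y\in C''(k')$ and write $f_1(y)=\lambda(\epsilon)l$ with $l\in L'$. Let $y',l'$ be the specializations of $y,l$ to $k_2$, and $y'',l''$ their specializations to $k$. Since $l''\in L'_0$, we have $l''\notin\Xi$, and so $l',l''\in P^\circ$. Thus $f_1(y')=\pi(l')\in F$, and $y'\in Y_t$ by (2.9.1). Consequently $y''\in Y$ and $f_1(y'')=\pi(l'')\notin f_1(W)$. So $C''$ specializes into $Y\setminus W$, and (2.8) applies to $C'\cup C''$.

\pp{2.10} \emph{The case $P_1\ne P_2$.} The face $F=P_1\cap P_2$ is non-empty, since $Y$ is. Take $\lambda$ for $F$ as in (1.6) and let it act diagonally on $H$. We get a retraction $\pi:H^\circ\to F\times F$, where $H^\circ=H\cap(P^\circ\times P^\circ)$. Let $\fX$ be the normalization of $\mathbb A^1\times H$ in $\mathbb G_m\times X$ for the map $(u,y)\mapsto(u,\lambda(u)^{-1}f(y))$. It comes with a finite morphism $(u,g):\fX\to\mathbb A^1\times H$.

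After replacing $\lambda$ by a multiple, the fibre $\fX_0$ over $u=0$ is reduced. Indeed, the valuations of its components are invariant under scaling $u$, so their value groups are generated by the values on $K(X)$ and the value of $u$. It therefore suffices to extract a root of $u$ whose order is divisible by all the multiplicities.

Since $\fX$ is normal and $f$ is finite, the projection $\mathbb G_m\times X\to X$ extends to a morphism $\rho:g^{-1}(H^\circ)\to X$. Over $u=0$ we have $f\rho=\pi g$. Let $E$ be a component of $\fX_0$. It has dimension $x$, so (2.4)--(2.6) apply to its normalization and the map $g$. In particular $g(E)$ meets $\Delta$, hence $H^\circ$. Let $X'\subset X$ be the closure of the image of $E$ under $\rho$.

\smallskip\emph{The induction hypothesis applies to $X'$.} Let $H''$ be the smallest face containing $g(E)$, put $H'=H''\cap(F\times F)$, and let $r=\dim H''-\dim H'$. By (1.6), $f(X')\subset H'$ and $\dim X'\ge x-r$. By (1.5.1), each face $G$ of $H'$ is the intersection of $H'$ with a face of $H''$ of dimension $\dim G+r$. The two faces have the same intersection with $\Delta$. So $b_w(H')\le b_w(H)-r$, and $\dim X'\ge b_w(H')+2$. Finally, $\dim H'<\dim H$.

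\smallskip
Fix a connected component $Y_*$ of $Y\setminus W$ and put
$$Z=\fX_0\cap g^{-1}(\Delta)\cap\rho^{-1}(Y_*).$$
This set is non-empty, as it meets the closure of $\mathbb G_m\times\{y\}$ for $y\in Y_*$. On $\fX_0\cap g^{-1}(\Delta)$ we have $f\rho=g$, so $\rho$ is a quasi-finite map from this set to $Y$. Hence $Z$ is a union of connected components of the complement, in $\fX_0\cap g^{-1}(\Delta)$, of a closed set of dimension $\le w$.

We finish by counting sections, as in \cite{H2}. Suppose that $\phi_0,\dots,\phi_x\in K(X_{/Y_*})$ are algebraically independent over $k$. Let $V_m$ be the space of polynomials of degree $\le m$ in them. Let $\bar\fX$ be the normalized closure of the graph of $\rho$. It is proper and birational over $\mathbb A^1\times X$, and isomorphic to $\fX$ near $Z$. By (1.1), $V_m\otimes_kk((u))$ therefore embeds in $K(\fX_{/Z})$.

Consider the elements of this space that have no pole along any formal branch of $\fX_0$. They form a $k[[u]]$-submodule $\Lambda_m$ which spans the space and contains no line. So $\Lambda_m$ is a lattice. As $\fX_0$ is reduced, restriction embeds $\Lambda_m/u\Lambda_m$ in the finite product of the fields $K(E^\nu_{/Z'})$. Here $E^\nu$ runs through the normalized components of $\fX_0$, and $Z'$ through the connected components of the inverse image of $Z$ in $E^\nu$. Since
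$$\dim_k\Lambda_m/u\Lambda_m=\binom{m+x+1}{x+1},$$
we get a contradiction once the image $\bar V_m$ of $\Lambda_m$ in each of these fields is shown to have dimension $O(m^x)$.

\smallskip\emph{The elements of $\bar V_m$ are algebraic over $K(E)$.} Each $\psi\in\Lambda_m$ comes from a formal rational function on $\bar\fX$ along the whole inverse image of $\{0\}\times Y_*$. Let $\bar E$ be the normalized strict transform of $E$. Let $\bar Z'$ be the connected component containing $Z'$ of the inverse image of $Y_*$ in $\bar E$. The order of $\psi$ along $\bar E$ is locally constant on $\bar Z'$, hence non-negative throughout. So $\psi$ restricts to an element of $K(\bar E_{/\bar Z'})$. The map $\bar E\to X'$ is proper and surjective, and $Y_*\cap X'$ is a union of connected components of $(Y\cap X')\setminus W$. By induction and (1.1)(ii), this field is algebraic over $K(E)$.

\smallskip\emph{Their poles are bounded linearly in $m$.} Cover $\fX_{/Z}$ by finitely many affine formal schemes, with rings $A_i$. At each minimal prime of $u$, the localization of $A_i$ is a discrete valuation ring with uniformizer $u$. By prime avoidance there is $a_i\in A_i$, a non-zero divisor modulo $u$, such that all $a_i\phi_j$ lie in $A_i[1/u]$. By normality $a_i^m\Lambda_m\subset A_i$.

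By (2.6) the algebraic closure of $K(E)$ in $K(E^\nu_{/Z'})$ is a finite Galois extension. Let $E'$ be the normalization of $E$ in it, and let $Z''$ be a connected component of the inverse image of $Z'$ in $E'$. Pull-back to the field $K(E'_{/Z''})$ embeds $\bar V_m$ in $K(E')$. By (2.4)(i) and (ii), every prime divisor of $E'$ meets $Z''$. Along such a divisor, the pole order of an element of $\bar V_m$ is at most $m$ times the order of some $a_i$ on a formal branch of the divisor. The $a_i$ vanish on only finitely many formal branches of divisors. Hence $\bar V_m\subset H^0(E',\cO(m\Theta))$ for a Weil divisor $\Theta$ independent of $m$, and $\dim\bar V_m=O(m^x)$. This proves (2.7).

\pp{2.11} It remains to prove the first half of (c). Let $G=F\times F'$ attain $\beta_w(P)$. As $w<n$, we have $G\ne P\times P$. Take for $X$ a face of $P\times P$ having $G$ as a facet, and put $W=G\cap\Delta$. Then the hypersurface $G$ misses $Y\setminus W$. This completes the proof of theorem (0.1). Q.E.D.

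\medskip\noindent\textbf{Remark.} If $\beta_{w+1}(P)>\beta_w(P)$, the dimension bound is optimal for (b) alone. Let $X=F\times F'$ attain $\beta_{w+1}(P)=\beta_w(P)+1$, and let $W$ be a hyperplane section of $Y\cong F\cap F'$. Then $\dim W=w$ and $Y\setminus W$ is affine, so $K(X_{/Y\setminus W})$ is transcendental over $K(X)$. If $\beta_{w+1}(P)=\beta_w(P)$, we do not determine whether the bound for (b) alone can be lowered by one. In dimension $\beta_w(P)$ the set $Y\setminus W$ can already be empty.

\section*{3. Proofs of theorems (0.2) and (0.3), and examples}

First we record a consequence of (2.3), applied to a product. It says that pairs of faces are the worst case for intersections.

\begin{stat}{Corollary (3.1)}
Let $Z,Z'$ be irreducible closed subvarieties of any projective toric variety $P$. If $\dim Z+\dim Z'>\beta_w(P)$, then $Z\cap Z'$ is non-empty and all its components have dimension $>w$.
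\end{stat}

\pp{3.2} \emph{Proof of theorem {\rm(0.2)}.} First let $X$ be irreducible, of dimension $\ge\beta_w(P)+2$. We show that $\iota(f,w)=1$. The set $\Sigma(f,w)$ contains the rays of each of its cones, and these rays span $N_\Q$ by (2.5). This settles case (ii).

Suppose that $P$ is simplicial, and let $D$ be an invariant prime divisor. Since $\dim f_1(X)+\dim D\ge\dim X-1$, (3.1) shows that $f_1^{-1}(D)$ is non-empty. As $D$ is $\Q$-Cartier, $f_1^{-1}(D)$ contains a hypersurface. By (2.4)(ii), every ray of the fan therefore belongs to $\Sigma(f,w)$. The index in $N$ of the span of the primitive ray generators is the order of the torsion subgroup of the class group. So $\iota(f,w)$ divides this order, which settles case (i).

Now let $X$ be $d$-connected with $d>\beta_w(P)$. By theorem (0.1), the part of $Y\setminus W$ in each component of $X$ is connected and $\GG$ in that component. The ring of formal rational functions is the product of those of the components \cite[(1.7)]{B1}, so $Y\setminus W$ is $\GG$ in $X$. Any two components of $X$ are joined by a chain of components whose successive intersections have dimension $\ge d$. By (2.3) these intersections meet $Y\setminus W$, which is therefore connected. By (2.4)(i), all components of $Y$ have dimension $\ge w+2$. Thus $Y$ is $(w+1)$-connected.

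Finally, let $P$ be simplicial. A face of codimension $j$ is then the intersection of $j$ invariant prime divisors, and any $j$ such divisors that meet do so in codimension $j$. Hence
$$\beta_w(P)=\max\{2n-c,\ n+w\}\qquad(-1\le w\le n).$$
Since $c\le n+1$, the last assertion of the theorem is the case $w=d-n-1$. Q.E.D.

\medskip
The bound $\dim W<d-n$ is optimal for every such $P$ and every $d$ with $2n-c<d<2n$. Take $X=P\times F$ with $\dim F=d+1-n$, and let $W$ be a hyperplane section of $Y\cong F$.

\pp{3.3} \emph{Proof of theorem {\rm(0.3)}.} The first assertion is theorem (0.2) for $X=Z\times Z$ and $w=-1$. For the second we follow \cite[(3.2)]{B1}. By the $\GG$ property, a formal section of a vector bundle comes from a unique rational section. This section is regular along $\Delta_Z$, by faithful flatness of completion. By (0.1)(a) it is then regular in codimension one, and so everywhere, since $Z\times Z$ is $\mathbf S_2$. By a theorem of Speiser (see \cite[(1.11)]{B1}), this extension property implies that stratified vector bundles on $Z$ are trivial. Q.E.D.

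\medskip\noindent\textbf{Examples.} (1) Let $P$ be the projective bundle of a sum of $r+1$ line bundles on $\mathbb P^s$, with $r,s\ge1$. Then $c=\min(r,s)+1$. So $f^{-1}(\Delta)$ is connected and $\GG$ whenever $X$ is irreducible and $f(X)$ has codimension $<\min(r,s)$. The degrees of the line bundles play no role, and $P$ need not be Fano.

(2) Take the fan over the faces of a rational cyclic polytope, and let $N$ be generated by its vertices. Then (0.2)(i) holds with $c\ge\lfloor n/2\rfloor+1$, while the Picard number can be arbitrarily large.

(3) The facet normals of an order polytope have the form $\pm e_i$ or $e_i-e_j$. So the associated toric varieties, which are usually not simplicial, satisfy (0.2)(ii).

(4) In the remark closing section 2 of \cite{B1}, B\u adescu shows that his theorem fails for a quotient $P$ of $\mathbb P^n$ by a diagonal group of prime order $n+2\neq p$, where $n\ge3$. His $X$ has dimension $2n-2$, and $f^{-1}(\Delta)$ has $n+2$ connected components. This $P$ is toric, with $\beta_{-1}(P)=n-1$, and the torsion of its class group has order $n+2$. So theorem (0.1) applies with $\iota(f,-1)=n+2$, and it gives $K(X_{/Y})\cong K(X)^{n+2}$.

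\section*{Appendix}

Here we prove proposition (2.1). For the orthant, flat dimensions over rings with real exponents were computed by Geist and Miller \cite{GM}. The use of root ideals in step 4 is borrowed from the theory of perfect rings (see \cite{BhS}).

Put $C=C_1\times C_2$. Call a module $\mathcal N$ \emph{good} if $\Tor_i(B,\mathcal N)=0$ for $i>\mu$. Good modules are stable under direct sums, filtered colimits, extensions and kernels of surjections.

\medskip\emph{Step 1. Reduction to $G=0$.} Let $V$ be the rational span of $G$, and choose a rational complement. Inverting the monomials of $G\times G$ turns $R\to B$ into the tensor product of two maps. One is the analogous map for the cones $C_i$ modulo the span of $G$, whose bound is $\mu-\dim G$. The other is $k[V\times V]\to k[V]$, which has flat dimension $\le\dim G$ by a direct limit of Koszul resolutions. Performing the two derived tensor products in turn, we may assume $G=0$.

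\medskip\emph{Step 2. Reduction to monomial modules.} By filtered colimits and extensions, we may assume $\mathcal N=R/\mathfrak a$, where $\mathfrak a$ is finitely generated and contains a monomial on each ray of $C$. Choose a lattice containing all exponents occurring in the generators. Then $\mathcal N$ is graded by the exponents modulo this lattice.

Let $J_0$ be generated by one non-constant monomial on each ray. If their exponents are short enough, the exponents of the monomials outside $J_0$ are pairwise incongruent modulo the lattice. A power of $J_0$ kills $\mathcal N$, so $\mathcal N$ has a finite filtration whose quotients are graded, cyclic and killed by $J_0$. Each quotient is $R/J$ for a monomial ideal $J\supset J_0$. By another filtered colimit we may assume that $J$ is finitely generated.

\medskip\emph{Step 3. Passage to real exponents.} Compute $\Tor^R(B,R/J)$ by the bar complex. It has a basis of tuples of exponents. Each term of the differential adds adjacent exponents or is zero, according to the signs of finitely many rational affine functions. Suppose that a rational cycle bounds a chain with real exponents. The coordinates of these exponents, together with $1$, span a finite-dimensional $\Q$-subspace of $\R$. A $\Q$-linear retraction of this subspace onto $\Q$, close enough to the inclusion in $\R$, preserves all the relevant signs. It turns the chain into a rational chain with the same boundary. So we may let $R$ and $B$ have real exponents from now on.

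Order the ambient space of $C$ by setting $z\le z'$ if $z'-z\in C$. An order-convex set $K$ gives a module $k[K]$ with basis $K$. A monomial acts by translation, and gives $0$ when the result leaves $K$. Translating $K$ does not change the isomorphism class of $k[K]$.

\medskip\emph{Step 4. For each face $F=F_1\times F_2$ of $C$, with relative interior $F^\circ$, the module $k[-F^\circ]$ is good.} Let $\xi$ be a non-constant monomial on a ray of $C$, and put $J_\xi=\bigcup_{\epsilon>0}\xi^\epsilon R$. This ideal is flat. For a reduced $R$-algebra $B'$ the map $J_\xi\otimes B'\to B'$ is injective, because $\xi^\epsilon b=0$ implies $\xi^{\epsilon/2}b=0$. Hence $B'\otimes^{\mathbf L}_RR/J_\xi=B'/J_\xi B'$. Divide $R$ and $B$ successively by the ideals $J_\xi$ of the rays outside $F$. All the quotients are reduced, so
$$B\otimes^{\mathbf L}_Rk[F]=k[F_1\cap F_2].$$

Let $\check C$ be the \v Cech complex of local cohomology on one monomial from each ray of $C$. Then $\check C\otimes k[F]\simeq k[-F^\circ][-\dim F]$. For lattice exponents this is the description of the local cohomology of a normal monoid algebra \cite[\S6.3]{BH}. The real case follows, since the part of degree $z$ depends only on the signs of the facet equations of $F$ at $z$, and each sign pattern that occurs is attained at a lattice point. The same formula holds for $F_1\cap F_2$. Tensoring the displayed equality with $\check C$, we find that $\Tor_i(B,k[-F^\circ])$ vanishes unless $i=\dim F-\dim(F_1\cap F_2)$. This number is at most $\mu$.

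\medskip\emph{Step 5. Open lower sets.} Call a set semilinear if it is a finite Boolean combination of half-spaces. Let $L$ be the span of a face $F$ of $C$, and $e=\dim L$. Let $O\subset L$ be open and semilinear, with $O-F=O$. Assume that all the sets $O_z=O\cap(z+F^\circ)$, $z\in L$, are bounded. \emph{Then $k[O]$ is good.}

The set $O_z$ is empty for $z\notin O$. For $z\in O$ it is contractible, since it is stable under shrinking towards $z$ and agrees with $z+F^\circ$ near $z$. Let $(\mathcal E_i)_z$ be the space of polyhedral $i$-chains in $L$ with coefficients in $k$, modulo those supported outside $O_z$. These spaces compute the Borel--Moore homology of $O_z$. Restriction of chains makes $\mathcal E_i=\bigoplus_z(\mathcal E_i)_z$ a $k[F]$-module. By Poincar\'e duality we obtain an exact sequence
$$0\to k[O]\to\mathcal E_e\to\cdots\to\mathcal E_0\to0.$$
So it suffices to show that each $\mathcal E_i$ is good.

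We have $\mathcal E_i=\bigoplus_A\mathcal E_A$, where $A$ runs through the affine subspaces of $L$ of dimension $i$. Here $(\mathcal E_A)_z$ consists of the finite linear combinations of indicator functions of semilinear subsets of $A\cap O_z$, modulo those supported in dimension $<i$. The ring spanned by the indicator functions of all semilinear subsets of $L$ acts $R$-linearly on $\mathcal E_A$. We may check that $\Tor_j(B,\mathcal E_A)$ vanishes after localizing at its maximal ideals. These correspond to the ultrafilters $\mathcal F$ of semilinear sets.

The localization of $\mathcal E_A$ at $\mathcal F$ is zero unless $\mathcal F$ contains $A\cap O$, contains a bounded set, and contains no set of dimension $<i$. In that case it is $k[K]$, where $K=\{z\in L:z+F^\circ\in\mathcal F\}$, and $\mathcal F$ converges to a point $a\in L$. For each facet equation $l\ge0$ of $F$, the condition $\{l>l(z)\}\in\mathcal F$ is equivalent either to $l(z)<l(a)$ or to $l(z)\le l(a)$. So $K$ is a union of sets $a-(F')^\circ$, with $F'$ a face of $F$. Filtering by $\dim F'$ and using step 4, we see that $k[K]$ is good.

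\medskip\emph{Step 6. Conclusion.} Call a \emph{cell} a non-empty bounded set defined by finitely many conditions $l=a$ or $a<l<b$, where the linear forms $l$ are non-negative on $C$. Suppose that an order-convex set $K$ is a finite union of cells. Refine them by all the defining hyperplanes, and order the pieces lexicographically by their sign vectors. This gives a finite filtration of $k[K]$ whose quotients are modules of cells. The module $R/J$ of step 2 has this form. It remains to show that $k[K]$ is good for every cell $K$, and we use induction on $\dim K$.

Let $L$ be the direction of the affine hull of $K$. It is cut out by forms non-negative on $C$, so $F=L\cap C$ is a face. If $F$ does not span $L$, then $k[K]$ is the direct sum of the modules of the slices of $K$ parallel to the span of $F$. These slices are cells of smaller dimension, and we are done.

If $F$ spans $L$, we may assume after a translation that
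$$K=\{z\in L:a_j<l_j(z)<b_j\text{ for all }j\}.$$
Since $K$ is bounded, we may also assume that one of the $l_j$ is positive on $C\setminus0$. Put
$$O=\{z\in L:l_j(z)<b_j\text{ for all }j\},\qquad O'=\{z\in O:l_j(z)<a_j\text{ for some }j\},$$
and let $K'=O\setminus O'$. We have exact sequences
$$0\to k[K']\to k[O]\to k[O']\to0,\qquad 0\to k[K]\to k[K']\to k[K'\setminus K]\to0.$$
By step 5 and the first sequence, $k[K']$ is good. The set $K'\setminus K$ lies in the boundary of $K$ and is a finite union of cells of smaller dimension. By induction and the second sequence, $k[K]$ is good. Q.E.D.

\end{document}
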